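\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\boldsymbol}

\begin{document}
\title[The Bowman-Bradley theorem for zeta-star values]
{A short proof of the Bowman-Bradley theorem for multiple zeta-star values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
 Kondo, Saito and Tanaka proved that summing the multiple zeta-star values
 over all ways of inserting $m$ twos into $3,1,\ldots,3,1$
 gives a rational multiple of a power of $\pi$.
 We deduce this directly from Euler's product for the sine,
 evaluating the truncated sums by a two-line application of the Leibniz rule.
 The Bowman-Bradley theorem itself is not used, and comes out as a by-product.
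\end{abstract}
\maketitle

\section{Introduction}
To positive integers $k_1,\ldots,k_r$ with $k_1\ge2$ one attaches
the multiple zeta-star value (MZSV)
\[
 \zeta^{\star}(k_1,\ldots,k_r)
 =\sum_{n_1\ge\cdots\ge n_r\ge1}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\]
and the multiple zeta value (MZV) $\zeta(k_1,\ldots,k_r)$,
which is the same sum taken over $n_1>\cdots>n_r\ge1$.
Both equal $1$ when $r=0$.
The oldest link between these numbers and $\pi$ is Euler's product
\begin{equation}\label{eq:Euler}
 \prod_{k=1}^{\infty}\biggl(1-\frac{t^2}{k^2}\biggr)=\frac{\sin\pi t}{\pi t},
\end{equation}
which converges locally uniformly on $\mathbb{C}$ and implies that $\zeta(2k)\in\Q\pi^{2k}$.

Let $\{\cdots\}^l$ denote $l$-fold repetition. For $m,n\in\Z_{\ge0}$, put
\[
 Z^{\star}(m,n)=\sum_{\substack{m_0+\cdots+m_{2n}=m\\m_0,\ldots,m_{2n}\ge0}}
 \zeta^{\star}(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\ldots,3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}),
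\]
and let $Z(m,n)$ be the corresponding sum of MZVs.
That $Z(m,n)\in\Q\pi^{2m+4n}$ is due to
Borwein-Bradley-Broadhurst-Lison\v{e}k~\cite{BBBL} for $m=0$
and to Bowman-Bradley~\cite{BB} in general.
The same statement for $Z^{\star}(m,n)$ was proved by
Zlobin~\cite{Zlo} ($m=0$), Muneta~\cite{Mun1} ($m=0,1$),
Imatomi-Tanaka-Tasaka-Wakabayashi~\cite{ITTW} ($m=2$)
and finally Kondo-Saito-Tanaka~\cite{KST} (all $m$).

We know of three routes to this last result.
The original one reduces it to the Bowman-Bradley theorem through an identity in the harmonic algebra.
Yamamoto~\cite{Yam} found a much shorter reduction, by means of truncated sums and $2\times2$ matrices,
and determined the rational factor.
His proof, the simplest earlier one that we know, still rests on the Bowman-Bradley theorem,
whose proofs in \cite{BB,Mun2,Zha1} need iterated integrals,
an explicit formula for a shuffle product, and binomial identities.
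The third route, taken by Zhao~\cite{Zha2} and by
Kh.~and T.~Hessami Pilehrood~\cite{HP2}, avoids that theorem,
but starts from general formulas \cite{Zha2,HP1} that convert MZSVs into alternating Euler sums.

The proof below quotes nothing except \eqref{eq:Euler}.
It involves no MZVs, integrals, shuffle or harmonic products, or binomial identities.
We write the generating series of the truncated sums in closed form (Theorem~\ref{thm:finite}),
check the formula by a first-order recurrence, and pass to the limit.

Two ingredients are borrowed.
The truncated generating series, their recurrence and the factorization of its determinant
are those of Yamamoto~\cite[Section~2]{Yam}, which is the closest earlier work.
The use of a product of two hypergeometric series goes back to \cite[Theorem~11.1]{BBBL},
which treats MZVs with $m=0$.
Our contribution is to notice that, in the variables $a,b$ below,
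Yamamoto's recurrence is solved outright by the calculation
that proves the addition formulas for the sine and cosine.
This calculation takes the place of the whole Bowman-Bradley theorem;
Remark~\ref{rem:earlier} explains how the two are related.
We thus obtain the theorem of Kondo, Saito and Tanaka,
together with a product form of Yamamoto's evaluation:

\begin{thm}[Main Theorem]\label{thm:main}
 The number $Z^{\star}(m,n)$ lies in $\Q\pi^{2m+4n}$ whenever $m,n\in\Z_{\ge0}$.
 More precisely, with $p(t)=(\sin\pi t)/(\pi t)$, the identity
 \begin{equation}\label{eq:main}
  \sum_{m,n\ge0}Z^{\star}(m,n)(a^2+b^2)^m(2ab)^{2n}=\frac{p(a)\,p(b)}{p(a+b)\,p(a-b)}
 \end{equation}
 holds in $\mathbb{R}[[a,b]]$.
\end{thm}

\section{Reduction to an identity for truncated sums}
\subsection{The truncated generating series}
Throughout, $a$ and $b$ are commuting indeterminates and
\[
 x=2ab,\qquad y=a^2+b^2,\qquad\text{so that}\qquad y\pm x=(a\pm b)^2.
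\]

\begin{defn}
 For $N\in\Z_{\ge0}$ and a sequence $\ve{k}=(k_1,\ldots,k_r)$ of positive integers, put
 \[
  \zeta_N^{\star}(\ve{k})=\sum_{N\ge n_1\ge\cdots\ge n_r\ge1}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},
  \qquad\zeta_N^{\star}(\emptyset)=1,
 \]
 and put $\mu(\ve{k})=y^mx^{r-m}$, where $m$ is the number of twos in $\ve{k}$.
 Let $I$ (resp.\ $J$) be the set of sequences that become $(\{3,1\}^n)$
 (resp.\ $(1,\{3,1\}^n)$) for some $n\ge0$ when all twos are deleted.
 Define $F_N,G_N\in\Q[[a,b]]$ by
 \[
  F_N=\sum_{\ve{k}\in I}\zeta_N^{\star}(\ve{k})\mu(\ve{k}),\qquad
  G_N=\sum_{\ve{k}\in J}\zeta_N^{\star}(\ve{k})\mu(\ve{k}).
 \]
\end{defn}

Only finitely many $\ve{k}$ contribute in each degree.
Hence these series are well defined, and
$F_N$ tends coefficientwise to the left-hand side of \eqref{eq:main} as $N\to\infty$.

\begin{defn}
 Put $p_N(t)=\prod_{k=1}^{N}(1-t^2/k^2)$, $c_0(t)=p_0(t)=1$ and
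 \begin{equation}\label{eq:c}
  c_i(t)=p_i(t)-p_{i-1}(t)=-\frac{t^2}{i^2}\,p_{i-1}(t)\qquad(i\ge1),
 \end{equation}
 so that $p_N=c_0+\cdots+c_N$. For $N\in\Z_{\ge0}$, set
 \[
  P_N=\sum_{\substack{i,j\ge0\\i+j\le N}}c_i(a)c_j(b),\qquad D_N=p_N(a+b)\,p_N(a-b).
 \]
\end{defn}

\subsection{Reduction to an identity in $\Q[[a,b]]$}
The main theorem is the limiting case of the following identity, which is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:finite}
 We have $F_N=P_N/D_N$ for every $N\in\Z_{\ge0}$.
\end{thm}

\begin{ex}
 Since $\zeta_1^{\star}(\ve{k})=1$ for all $\ve{k}$, the case $N=1$ reads
 \[
  \sum_{m,n\ge0}\binom{m+2n}{m}y^mx^{2n}=\frac{1-y}{(1-y-x)(1-y+x)}.
 \]
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:finite}]
 All limits are taken coefficientwise.
 By \eqref{eq:Euler} we have $p_N\to p$, and so $D_N\to p(a+b)p(a-b)$.
 By \eqref{eq:c}, every $c_i(t)$ is a polynomial in $-t^2$ with nonnegative coefficients.
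 The triangle $i+j\le N$ contains the square $i,j\le\lfloor N/2\rfloor$
 and is contained in the square $i,j\le N$.
 Hence each coefficient of $P_N$ lies between the corresponding coefficients of
 $p_{\lfloor N/2\rfloor}(a)p_{\lfloor N/2\rfloor}(b)$ and $p_N(a)p_N(b)$,
 and therefore $P_N\to p(a)p(b)$.
 Letting $N\to\infty$ in $D_NF_N=P_N$ gives \eqref{eq:main}.

 The right-hand side of \eqref{eq:main} is a power series in $\pi a$ and $\pi b$
 with rational coefficients. Its part of degree $2d$ thus yields
 \[
  \sum_{0\le n\le d/2}Z^{\star}(d-2n,n)(a^2+b^2)^{d-2n}(2ab)^{2n}\in\pi^{2d}\,\Q[a,b].
 \]
 For $0\le n\le d/2$, the coefficient of $a^{2d-2n}b^{2n}$ in this sum is $4^nZ^{\star}(d-2n,n)$
 plus an integer combination of the $Z^{\star}(d-2k,k)$ with $k<n$.
 Induction on $n$ now shows that $Z^{\star}(d-2n,n)\in\Q\pi^{2d}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:proof}
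Consider the following conditions on a sequence of pairs $(f_N,g_N)_{N\ge0}$ of elements of $\Q[[a,b]]$,
imposed for both choices of sign:
\begin{equation}\label{eq:rec}
 \begin{gathered}
  (f_0,g_0)=(1,0),\\
  \biggl(1-\frac{(a\pm b)^2}{N^2}\biggr)(Nf_N\pm g_N)=Nf_{N-1}\pm g_{N-1}\qquad(N\ge1).
 \end{gathered}
\end{equation}
The factors $1-(a\pm b)^2/N^2$ are invertible,
so $(f_{N-1},g_{N-1})$ determines $Nf_N+g_N$ and $Nf_N-g_N$, and hence $(f_N,g_N)$.
Thus \eqref{eq:rec} has only one solution.
We obtain a solution from each side of Theorem~\ref{thm:finite}.

\subsection{Recurrence for the right-hand side}
\begin{defn}
 Let $z$ be a further indeterminate, and put $\theta=z\,d/dz$ and $w=z/(1-z)$.
 For $t\in\{a,b\}$, define the formal power series
 \[
  C_t=\sum_{i\ge0}c_i(t)z^i,\qquad S_t=t\sum_{i\ge1}p_{i-1}(t)\frac{z^i}{i},
 \]
 and define $Q_0,Q_1,\ldots\in\Q[a,b]$ by $S_aS_b=\sum_{N\ge1}Q_{N-1}z^N/N$.
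\end{defn}

\begin{lem}\label{lem:RHS}
 The pairs $(P_N/D_N,Q_N/D_N)$ satisfy \eqref{eq:rec}.
\end{lem}

\begin{proof}
 We have $P_0=D_0=1$, and $Q_0=0$ because $z^2$ divides $S_aS_b$.
 By \eqref{eq:c} and $p_{i-1}=c_0+\cdots+c_{i-1}$,
 the series $C_t$ and $S_t$ behave like a cosine and a sine:
 \[
  \theta C_t=-tS_t,\qquad\theta S_t=twC_t.
 \]
 Fix a sign and put $T=S_aC_b\mp C_aS_b=\sum_{N}T_Nz^N$. The Leibniz rule gives
 \begin{align*}
  \theta(C_aC_b)\pm w^{-1}\theta(S_aS_b)&=-(a\mp b)\,T,\\
  \theta T&=(a\mp b)(wC_aC_b\pm S_aS_b).
 \end{align*}
 Since $wC_aC_b=\sum_{N\ge1}P_{N-1}z^N$ and $w^{-1}=z^{-1}-1$,
 comparing the coefficients of $z^N$ for $N\ge1$ yields
 \begin{align*}
  N(P_N-P_{N-1})\pm(Q_N-Q_{N-1})&=-(a\mp b)\,T_N,\\
  NT_N&=(a\mp b)(P_{N-1}\pm Q_{N-1}/N).
 \end{align*}
 Eliminating $T_N$, we find that
 \begin{equation}\label{eq:PQ}
  NP_N\pm Q_N=\biggl(1-\frac{(a\mp b)^2}{N^2}\biggr)(NP_{N-1}\pm Q_{N-1}).
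 \end{equation}
 As $D_N/D_{N-1}$ is the product of $1-(a+b)^2/N^2$ and $1-(a-b)^2/N^2$,
 multiplying \eqref{eq:PQ} by $\bigl(1-(a\pm b)^2/N^2\bigr)/D_N$ gives \eqref{eq:rec}.
\end{proof}

\subsection{Recurrence for the left-hand side}
\begin{lem}[cf.\ {\cite[Section~2]{Yam}}]\label{lem:LHS}
 The pairs $(F_N,G_N)$ satisfy \eqref{eq:rec}.
\end{lem}

\begin{proof}
 Only the empty sequence contributes when $N=0$, so $(F_0,G_0)=(1,0)$.
 For $N\ge1$, isolating the terms with $n_1=N$ shows that
 \[
  \zeta_N^{\star}(k,\ve{l})-\zeta_{N-1}^{\star}(k,\ve{l})=N^{-k}\zeta_N^{\star}(\ve{l}).
 \]
 The nonempty elements of $I$ are the $(2,\ve{l})$ with $\ve{l}\in I$ and the $(3,\ve{l})$ with $\ve{l}\in J$.
 The elements of $J$ are the $(2,\ve{l})$ with $\ve{l}\in J$ and the $(1,\ve{l})$ with $\ve{l}\in I$.
 Therefore
 \[
  F_N-F_{N-1}=\frac{y}{N^2}F_N+\frac{x}{N^3}G_N,\qquad
  G_N-G_{N-1}=\frac{y}{N^2}G_N+\frac{x}{N}F_N.
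 \]
 Taking $N$ times the first equation plus or minus the second, we obtain
 \[
  (NF_N\pm G_N)-(NF_{N-1}\pm G_{N-1})=\frac{y\pm x}{N^2}(NF_N\pm G_N),
 \]
 which is \eqref{eq:rec} because $y\pm x=(a\pm b)^2$.
\end{proof}

The solutions in Lemmas~\ref{lem:RHS} and \ref{lem:LHS} must coincide.
This proves Theorem~\ref{thm:finite}, and the proof of Theorem~\ref{thm:main} is complete.

\begin{rem}\label{rem:BB}
 The Bowman-Bradley theorem follows as well.
 In the definitions of $F_N$ and $G_N$, replace $y$ by $-y$ and $\zeta_N^{\star}$ by the truncated MZV $\zeta_N$.
 Since $\zeta_N(k,\ve{l})-\zeta_{N-1}(k,\ve{l})=N^{-k}\zeta_{N-1}(\ve{l})$,
 the proof of Lemma~\ref{lem:LHS} now leads to the recurrence \eqref{eq:PQ},
 so the new series are $P_N$ and $Q_N$. In the limit,
 \[
  \sum_{m,n\ge0}Z(m,n)(-y)^mx^{2n}=p(a)p(b)
  =\frac{\cos(\pi\sqrt{y-x})-\cos(\pi\sqrt{y+x})}{\pi^2x},
 \]
 and expanding the cosines gives
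 \[
  Z(m,n)=\binom{m+2n+1}{2n+1}\frac{2\pi^{2m+4n}}{(2m+4n+2)!}.
 \]
\end{rem}

\begin{rem}\label{rem:earlier}
 If $P_N$ is read as a generating series of truncated MZVs, as in Remark~\ref{rem:BB},
 then Theorem~\ref{thm:finite} becomes Yamamoto's identity \cite[Theorem~2.2]{Yam} for the entries $3,1,2$.
 That reading of $P_N$ is in turn a generating-series form of the shuffle formula of Bowman and Bradley
 (see \cite[Proposition~2]{Mun2}); the Leibniz rule does here what a double induction does in \cite{Mun2}.
 Finally, $C_t={}_2F_1(t,-t;1;z)$.
 Thus $C_aC_b$ specializes at $a^2+b^2=0$ to the product in \cite[Theorem~11.1]{BBBL},
 and $C_aC_b/(1-z)$ is a case of the classical generating function
 of the Wilson polynomials \cite[Section~9.1]{KLS}.
 None of these facts was used above.
\end{rem}

\end{document}
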